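\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GS}{\mathcal{S}}
\newcommand{\OC}{\mathcal{O}_{C}^{\prime}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ev}[2]{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Structural theorems for convolutors]{Structural theorems for convolutors of general Banach spaces of ultradistributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
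We describe the tempered ultradistributions whose regularizations belong to a Banach space $E$. Neyt represented them as series of derivatives of elements of $E$ when $E$ is translation-modulation invariant and its modulations obey an extra growth condition. We obtain this representation for every Banach space of tempered ultradistributions, and show that the remaining hypothesis $(M.2)'$ is necessary. For translation-invariant spaces we replace the series by one ultradifferential operator applied to one element of $E$. This holds for every non-trivial Gelfand-Shilov class defined by sequences satisfying $(M.1)$ and $(M.2)'$.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Schwartz \cite{S} says that all regularizations of a distribution lie in $L^{p}$ precisely when the distribution is a finite sum of derivatives of $L^{p}$-functions. For ultradistributions there are two possible analogues, modelled on Komatsu's structure theorems \cite{K1}. A \emph{first structural theorem} allows an infinite series of derivatives of different functions. A \emph{second structural theorem} asks for one operator of infinite order applied to one function. This article treats both for the convolutor spaces
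\[ \OC(\GS,E)=\{f\in\GS' : f*\varphi\in E \text{ for all } \varphi\in\GS\}. \]
Here $\GS=\GS^{[M]}_{[A]}(\R^{d})$ is a Gelfand-Shilov space of Beurling or Roumieu type and $E$ is a Banach space continuously included in $\GS'$. The sequences $M$ and $A$ are always log-convex, and we always assume $\GS\neq\{0\}$. Where the two types differ, the Roumieu version of a statement is put in parentheses.

Our starting point is a theorem of Neyt \cite[Theorem 1.1]{N}, which extends the case of weighted $C_{0}$-spaces from \cite{DNV}. He shows that $\OC(\GS,E)$ consists exactly of the ultradistributions of the form \eqref{eq:series} below, under the following assumptions. Both $M$ and $A$ satisfy $(M.2)'$. The Beurling space $\GS^{(M)}_{(A)}$ is non-trivial, also in the Roumieu case. The space $E$ is a translation-modulation invariant Banach space (TMIB) in the sense of \cite{DPPV19}; in particular it contains $\GS$ densely. Finally, the norms $\nu_{E}(\xi)$ of the modulation operators on $E$ satisfy
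\begin{equation}\label{eq:modulation}
\forall q_{0}\ \exists q_{1}\ (\forall q_{1}\ \exists q_{0}):\qquad \nu_{E}(\xi)e^{\omega_{M}(q_{0}\xi)}=O(e^{\omega_{M}(q_{1}\xi)}).
\end{equation}

Notation is fixed in Section \ref{sec:prelim}. In Section \ref{sec:first} we show that the representation needs just one of these assumptions, and that this one is indispensable.

\begin{theorem}\label{t:first}
Suppose that $M$ satisfies $(M.2)'$, and let $E$ be any Banach space continuously included in $\GS'$. For each $f\in\OC(\GS,E)$ there are $f_{\alpha}\in E$, $\alpha\in\N^{d}$, such that
\begin{equation}\label{eq:series}
f=\sum_{\alpha\in\N^{d}}f_{\alpha}^{(\alpha)}\ \text{ in }\GS',\qquad \sup_{\alpha\in\N^{d}}\ell^{|\alpha|}M_{\alpha}\|f_{\alpha}\|_{E}<\infty\ \text{ for some (every) }\ell>0 .
\end{equation}
If $M$ does not satisfy $(M.2)'$, this conclusion fails for $E=L^{2}(\R^{d})$.
\end{theorem}

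The proof in \cite{N} computes the dual of $\OC(\GS,E)$ with the short-time Fourier transform and then applies a surjectivity criterion. We instead decompose $\delta$ explicitly into derivatives of test functions, so that modulations never act on $E$. The decomposition starts from a discrete form of the inversion formula for that transform. From \cite{N} we borrow the idea of using the convolution of two test functions as a window.

Sections \ref{sec:fundamental} and \ref{sec:TIB} are devoted to the second structural theorem. We call $E$ \emph{translation-invariant of class $[A]$} if the translations $T_{x}$ act on $E$ and $\|T_{x}\|_{L(E)}=O(e^{\omega_{A}(qx)})$ for some (every) $q>0$. Neither modulation invariance nor the inclusion $\GS\subseteq E$ is required. We write $E_{c}$ for the closed subspace of those $g\in E$ for which $x\mapsto T_{x}g$ is norm continuous.

\begin{theorem}\label{t:second}
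Suppose that $M$ and $A$ satisfy $(M.2)'$, and let $E$ be translation-invariant of class $[A]$. An element $f\in\GS'$ belongs to $\OC(\GS,E)$ if and only if it has a representation \eqref{eq:series} with $f_{\alpha}\in E_{c}$. In that case there are a single $g\in E_{c}$ and numbers $c_{k}\geq0$ such that
\begin{equation}\label{eq:single}
f=\sum_{k=0}^{\infty}c_{k}(-\Delta)^{k}g,\qquad \sup_{k\in\N}\ell^{2k}M_{2k}c_{k}<\infty\ \text{ for some (every) }\ell>0,
\end{equation}
with convergence in $\OC(\GS,E)$. If $E$ is a TMIB or the dual of one, $E_{c}$ may be replaced by $E$ throughout.
\end{theorem}

Thus Neyt's equivalence holds for every TMIB, without \eqref{eq:modulation}. Under his hypotheses the series \eqref{eq:single} also converges in $\GS'$, so all the $f_{\alpha}$ in his theorem can be taken to be scalar multiples of one element. Remark \ref{r:convergence} discusses convergence of \eqref{eq:single} in $\GS'$ in general.

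Earlier representations of this kind use parametrices and need considerably stronger hypotheses. The form $P(D)g+g_{1}$ was obtained for duals of translation-invariant spaces in \cite[Theorem 6.1]{DPPV16}, in a non-quasianalytic setting with the moderate growth condition $(M.2)$. Pilipovi\'c, Prangoski and Vindas \cite{PPV} constructed fundamental solutions for quasianalytic classes, and these were applied to translation-invariant spaces in \cite{DiPV}. They assume that $M$ and $A$ satisfy $(M.2)$, that $p!\subset A$, and that a power of $M$ is strongly non-quasianalytic. The same conditions on $M$ underlie the factorization theorem of \cite{DePV}. Theorem \ref{t:second} needs none of them.

Like \cite{K1,PPV}, we construct the symbol as an infinite product. In those works the degree of the factors is fixed. Ours are $1+(z/R_{p})^{k_{p}}$, with radii and degrees adapted both to $M$ and to the growth of the translations. The non-triviality of $\GS$ turns out to leave enough room for this choice.

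We finish by removing translation invariance from \eqref{eq:single} when $(A_{p}/p!)$ is log-convex (Corollary \ref{c:all}). For general $A$ this cannot be done (Example \ref{ex:fail}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Weight sequences}

By a \emph{weight sequence} we mean a positive sequence $M=(M_{p})_{p\in\N}$ with $M_{0}=1$ and $M_{p}^{1/p}\to\infty$ that satisfies $(M.1)$, that is, $m_{p}=M_{p}/M_{p-1}$ is non-decreasing. Condition $(M.2)'$ reads $M_{p+1}\leq C_{0}H^{p}M_{p}$, and $(M.2)$ reads $M_{p+q}\leq C_{0}H^{p+q}M_{p}M_{q}$, for some $C_{0},H\geq1$. Put
\[ \omega_{M}(t)=\sup_{p\in\N}\log\frac{t^{p}}{M_{p}}=\sum_{p\geq1}\log^{+}\frac{t}{m_{p}},\qquad t\geq0, \]
and abbreviate $\omega_{M}(x)=\omega_{M}(|x|)$ and $M_{\alpha}=M_{|\alpha|}$. We have (see \cite{K1})
\begin{equation}\label{eq:M1}
M_{p}M_{q}\leq M_{p+q},\qquad M_{p}\leq m_{p}^{p},\qquad M_{p}=\sup_{t>0}t^{p}e^{-\omega_{M}(t)} .
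\end{equation}

We say that $G:[0,\infty)\to[0,\infty)$ has \emph{$[M]$-growth} if $G(t)e^{-\omega_{M}(\lambda t)}$ is bounded for some (every) $\lambda>0$. Then so does $G(at+b)$ for $a>0$ and $b\geq0$. Under $(M.2)'$ so does $(1+t)G(t)$, because $te^{\omega_{M}(t)}\leq C_{0}e^{\omega_{M}(Ht)}$.

Let $\Lambda_{[M]}$ be the set of families $(a_{\alpha})_{\alpha\in\N^{d}}$ of non-negative numbers with $\sup_{\alpha}\ell^{|\alpha|}M_{\alpha}a_{\alpha}<\infty$ for some (every) $\ell>0$. Let $\mathfrak{N}_{[M]}$ be the set of weight sequences $N$ whose quotients are $n_{p}=r_{p}m_{p}$, where the positive sequence $(r_{p})$ is constant (non-decreasing and unbounded). For such $N$, the function $e^{\omega_{N}}$ has $[M]$-growth and $(L^{|\alpha|}/N_{\alpha})\in\Lambda_{[M]}$ for each $L>0$. The next lemma is a standard device, cf.\ \cite[Lemma 3.4]{K3} and \cite[Lemma 4.5]{DVV}.

\begin{lemma}\label{l:growth}
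\begin{itemize}
\item[$(i)$] A non-negative family $(a_{\alpha})$ lies in $\Lambda_{[M]}$ if and only if $\sum_{\alpha}a_{\alpha}t^{|\alpha|}$ has $[M]$-growth.
\item[$(ii)$] Given finitely (countably) many functions $G_{i}$ of $[M]$-growth, there is $N\in\mathfrak{N}_{[M]}$ such that each $G_{i}e^{-\omega_{N}}$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ If $\ell^{|\alpha|}M_{\alpha}a_{\alpha}\leq C$, the sum is at most $2^{d}Ce^{\omega_{M}(2t/\ell)}$. If the sum is at most $Ce^{\omega_{M}(\lambda t)}$, then $a_{\alpha}\leq C\lambda^{|\alpha|}/M_{\alpha}$ by \eqref{eq:M1}.

$(ii)$ Only the Roumieu case needs proof. Since $\omega_{M}(2t)-\omega_{M}(t)\to\infty$, there are $t_{j}\uparrow\infty$ with $G_{i}(t)\leq e^{\omega_{M}(t/j)}$ for $i\leq j$ and $t\geq t_{j}$. Let $r_{p}=\max(\{1\}\cup\{j:t_{j}\leq m_{p}\})$. If $t_{j}\leq t<t_{j+1}$, then $r_{p}\leq j$ whenever $m_{p}<t/j$. Hence $\omega_{N}(t)\geq\omega_{M}(t/j)$ for these $t$.
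\end{proof}

\subsection{The Gelfand-Shilov spaces and their convolutors}

For $\ell,q>0$ put
\[ |\varphi|_{q}=\sup_{x\in\R^{d}}|\varphi(x)|e^{\omega_{A}(qx)},\qquad \|\varphi\|_{\ell,q}=\sup_{\alpha\in\N^{d}}\frac{|\varphi^{(\alpha)}|_{q}}{\ell^{|\alpha|}M_{\alpha}} . \]
The space $\GS=\GS^{[M]}_{[A]}$ consists of the smooth functions with $\|\varphi\|_{\ell,q}<\infty$ for all (some) $\ell,q$, with the projective (inductive) limit topology. So a seminorm on $\GS$ is continuous when it is dominated by a multiple of $\|\cdot\|_{\ell,q}$ for some (all) $\ell,q$. As $\GS$ is a Montel space, weak and strong convergence of sequences in $\GS'$ agree. If $M$ satisfies $(M.2)'$, differentiation is continuous on $\GS$.

We write $T_{x}\varphi=\varphi(\cdot-x)$, $\check{\varphi}(x)=\varphi(-x)$, $e_{\xi}(x)=e^{i\xi\cdot x}$ and $\widehat{\varphi}(\xi)=\int\varphi\,e_{-\xi}\,dx$. One of $|y|$ and $|x-y|$ is at least $|x|/2$, and $e^{-\omega_{A}(q\cdot)}$ is integrable. Therefore
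\begin{equation}\label{eq:conv}
|\varphi*\chi|_{q/2}\leq C_{q}|\varphi|_{q}|\chi|_{q},\qquad \|\varphi*\chi\|_{\ell,q/2}\leq C_{q}\|\varphi\|_{\ell,q}|\chi|_{q} .
\end{equation}
The same observation, the Leibniz rule and \eqref{eq:M1} give
\begin{equation}\label{eq:transmod}
\|T_{x}\varphi\|_{\ell,q/2}\leq e^{\omega_{A}(qx)}\|\varphi\|_{\ell,q},\qquad \|e_{\xi}\varphi\|_{2\ell,q}\leq e^{\omega_{M}(\xi/\ell)}\|\varphi\|_{\ell,q} .
\end{equation}
Testing against $e_{\xi}T_{x}\varphi$ shows that a function which acts on $\GS$ by integration is determined almost everywhere by this action.

For $f\in\GS'$ and $\varphi\in\GS$, convolution is defined by $\ev{f*\varphi}{\chi}=\ev{f}{\chi*\check{\varphi}}$. If $f\in\OC(\GS,E)$, the map $\varphi\mapsto f*\varphi$ is continuous from $\GS$ to $E$. This follows from \eqref{eq:conv} and the closed graph theorem, applied to each Banach step in the Roumieu case. As in \cite{N}, the topology of $\OC(\GS,E)$ is that of uniform convergence of these maps on bounded subsets of $\GS$.

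\section{The first structural theorem}\label{sec:first}

\subsection{A decomposition of $\delta$}

In this subsection $M$ satisfies $(M.2)'$. We have $(\partial_{j}-i\xi_{j})(e_{\xi}\psi)=e_{\xi}\partial_{j}\psi$, so the binomial theorem yields
\begin{equation}\label{eq:binomial}
(i\xi_{j})^{r}e_{\xi}\psi=\sum_{k=0}^{r}\binom{r}{k}\partial_{j}^{k}\big(e_{\xi}(-\partial_{j})^{r-k}\psi\big),\qquad r\in\N .
\end{equation}
For $\xi\neq0$ we always use this with an index $j$ such that $|\xi_{j}|\geq|\xi|/\sqrt{d}$.

\begin{lemma}\label{l:window}
There is $\psi\in\GS$ such that, for all (some) $h,q>0$,
\begin{equation}\label{eq:window}
\|\psi^{(\beta)}\|_{h,q}\leq C_{h,q}h^{|\beta|}M_{\beta},\qquad\beta\in\N^{d},
\end{equation}
and such that
\begin{equation}\label{eq:inversion}
\ev{f}{\varphi}=\sum_{\xi\in\Z^{d}}\ev{f*(e_{\xi}\psi)}{\varphi},\qquad f\in\GS',\ \varphi\in\GS .
\end{equation}
\end{lemma}

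\begin{proof}
Take $0\neq\chi\in\GS$ and let $\theta$ be the multiple of $\chi*\overline{\check{\chi}}$ with $\theta(0)=(2\pi)^{-d}$. Distributing derivatives over the two factors, we get from \eqref{eq:conv} that
\[ |\theta^{(\beta+\gamma)}|_{q}\leq C(h/2)^{|\beta|+|\gamma|}M_{\beta}M_{\gamma} \]
for all (some) $h,q$. Put $\psi(x)=\theta(x)\int_{[0,1]^{d}}e^{i\eta\cdot x}d\eta$. Every derivative of the integral is bounded by $1$, and $(h/2)^{p'}M_{p'}\leq C(h/2)^{p}M_{p}$ for $p'\leq p$ by \eqref{eq:M1}. The Leibniz rule now gives \eqref{eq:window}.

Fourier inversion for the function $y\mapsto\varphi(x-y)\theta(y)$ shows that
\[ \sum_{\xi\in\Z^{d}}(\varphi*(e_{\xi}\psi))(x)=\int_{\R^{d}}\int_{\R^{d}}\varphi(x-y)\theta(y)e^{i\eta\cdot y}\,dy\,d\eta=\varphi(x). \]
Apply \eqref{eq:binomial} with $r=d+1$, move $\partial_{j}^{k}$ onto $\varphi$, and use \eqref{eq:conv}. This gives $\|\varphi*(e_{\xi}\psi)\|_{\ell,q}=O(|\xi|^{-d-1})$ for all (some) $\ell,q$, so the series converges to $\varphi$ in $\GS$. Replacing $\varphi$ by $\check{\varphi}$, reflecting, and applying $f$, we obtain \eqref{eq:inversion}.
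\end{proof}

Next we let the order $r$ in \eqref{eq:binomial} depend on the frequency.

\begin{proposition}\label{p:decomposition}
Let $\mathcal{P}$ be a finite (countable) set of continuous seminorms on $\GS$. There are $(a_{\alpha})\in\Lambda_{[M]}$ and $\psi_{\xi,\alpha}\in\GS$, of which only finitely many are non-zero for each $\xi\in\Z^{d}$, such that
\[ e_{\xi}\psi=\sum_{\alpha}\psi_{\xi,\alpha}^{(\alpha)}\qquad\text{and}\qquad \pp(\psi_{\xi,\alpha})\leq\frac{C_{\pp}\,a_{\alpha}}{(1+|\xi|)^{d+1}},\quad\pp\in\mathcal{P}. \]
\end{proposition}

\begin{proof}
Put $L=2\sqrt{d}$. We first find $N\in\mathfrak{N}_{[M]}$ such that, for all $\pp\in\mathcal{P}$, $\xi$ and $\beta$,
\begin{equation}\label{eq:key}
\pp(e_{\xi}\psi^{(\beta)})\leq C_{\pp}L^{-|\beta|}N_{\beta}\,e^{\omega_{N}(\xi)}(1+|\xi|)^{-d-1}.
\end{equation}
By \eqref{eq:transmod} and \eqref{eq:window},
\[ \|e_{\xi}\psi^{(\beta)}\|_{2\ell,q}\leq C_{h,q}h^{|\beta|}M_{\beta}\,e^{\omega_{M}(\xi/\ell)},\qquad\ell\geq h . \]
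In the Beurling case, fix $\ell,q$ such that $\|\cdot\|_{2\ell,q}$ dominates all $\pp\in\mathcal{P}$. Choose $N$ with $(1+t)^{d+1}e^{\omega_{M}(t/\ell)}\leq Ce^{\omega_{N}(t)}$. Then take $h\leq\ell$ so small that $(Lh)^{p}M_{p}\leq N_{p}$ for all $p$. In the Roumieu case, fix $h,q$ as in \eqref{eq:window}. As $\ell\geq h$ is arbitrary, each of the functions
\[ (1+t)^{d+1}\sup_{|\xi|\leq t}\ \sup_{\beta}\frac{\pp(e_{\xi}\psi^{(\beta)})}{h^{|\beta|}M_{\beta}},\qquad\pp\in\mathcal{P}, \]
has $\{M\}$-growth. Choose $N$ by Lemma \ref{l:growth}$(ii)$; the bound $(Lh)^{p}M_{p}=O(N_{p})$ is then automatic. This proves \eqref{eq:key}.

Put $\psi_{0,0}=\psi$. For $\xi\neq0$, choose $r$ with $e^{\omega_{N}(\xi)}=|\xi|^{r}/N_{r}$ and put
\[ \psi_{\xi,\alpha}=\binom{r}{k}(i\xi_{j})^{-r}e_{\xi}(-\partial_{j})^{r-k}\psi\qquad\text{if }\partial^{\alpha}=\partial_{j}^{k},\ 0\leq k\leq r . \]
All other $\psi_{\xi,\alpha}$ are zero. The required identity is \eqref{eq:binomial}. By \eqref{eq:key} and \eqref{eq:M1},
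\[ (1+|\xi|)^{d+1}\pp(\psi_{\xi,\alpha})\leq C_{\pp}\frac{L^{r}}{|\xi|^{r}}\,L^{k-r}N_{r-k}\,\frac{|\xi|^{r}}{N_{r}}\leq C_{\pp}\frac{L^{k}}{N_{k}} . \]
So we may take $a_{\alpha}=L^{|\alpha|}/N_{\alpha}$.
\end{proof}

\subsection{Structural theorem}

\begin{proof}[Proof of Theorem \ref{t:first}]
\emph{Sufficiency of $(M.2)'$.} Let $f\in\OC(\GS,E)$. The seminorm $\pp_{E}(\chi)=\|f*\chi\|_{E}$ is continuous on $\GS$. By \eqref{eq:conv}, so is
\[ \pp_{q}(\chi)=\sup\{|\ev{f*\chi}{\phi}|:\phi\in\GS,\ |\phi|_{q}\leq1\} \]
for some (every) $q>0$. Apply Proposition \ref{p:decomposition} to $\pp_{E}$ and one such $\pp_{q}$ (to $\pp_{E}$ and all $\pp_{1/j}$, $j\geq1$). The series
\begin{equation}\label{eq:falpha}
f_{\alpha}=\sum_{\xi\in\Z^{d}}f*\psi_{\xi,\alpha}
\end{equation}
converge absolutely in $E$, and $\|f_{\alpha}\|_{E}\leq Ca_{\alpha}$.

Given $\varphi\in\GS$, we can choose $\ell$ and one of the selected values of $q$ such that $\|\varphi\|_{\ell,q}<\infty$ and $\sum_{\alpha}\ell^{|\alpha|}M_{\alpha}a_{\alpha}<\infty$. Then
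\[ \sum_{\xi,\alpha}|\ev{f*\psi_{\xi,\alpha}}{\varphi^{(\alpha)}}|\leq\|\varphi\|_{\ell,q}\sum_{\xi,\alpha}\pp_{q}(\psi_{\xi,\alpha})\ell^{|\alpha|}M_{\alpha}<\infty . \]
We may therefore rearrange \eqref{eq:inversion}:
\[ \ev{f}{\varphi}=\sum_{\xi}\sum_{\alpha}(-1)^{|\alpha|}\ev{f*\psi_{\xi,\alpha}}{\varphi^{(\alpha)}}=\sum_{\alpha}\ev{f_{\alpha}^{(\alpha)}}{\varphi}. \]

\emph{Necessity of $(M.2)'$.} For $f_{\alpha}\in L^{2}$, the derivative $f_{\alpha}^{(\alpha)}$ is the functional $\varphi\mapsto(-1)^{|\alpha|}\int f_{\alpha}\varphi^{(\alpha)}dx$, which lies in $\GS'$ for any $M$. If $(M.2)'$ fails, there are $1\leq p_{1}<p_{2}<\cdots$ with $m_{p_{j}+1}\geq j^{3p_{j}}$. Define
\[ \ev{f}{\varphi}=\sum_{j\geq1}\frac{(i\partial_{1})^{p_{j}}\varphi(0)}{j^{p_{j}}M_{p_{j}}},\qquad F(\xi)=\sum_{j\geq1}\frac{\xi_{1}^{p_{j}}}{j^{p_{j}}M_{p_{j}}} . \]
We have $\sum_{j}(\ell/j)^{p_{j}}<\infty$ for all $\ell$. Hence $f\in\GS'$, and $f*\varphi$ is an $L^{2}$-function with Fourier transform $F\widehat{\varphi}$ for each $\varphi\in\GS$.

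Suppose that \eqref{eq:series} holds with $E=L^{2}$ and some $\ell$. Put $\lambda=2/\ell$ and $B(\xi)=\sum_{\alpha}|\xi|^{|\alpha|}|\widehat{f}_{\alpha}(\xi)|$. Since $|\xi|^{|\alpha|}e^{-\omega_{M}(\lambda\xi)}\leq\lambda^{-|\alpha|}M_{\alpha}$, we have $Be^{-\omega_{M}(\lambda\cdot)}\in L^{2}$. By Young's inequality, $f*\varphi=\sum_{\alpha}f_{\alpha}*\varphi^{(\alpha)}$ in $L^{2}$, whence $|F\widehat{\varphi}|\leq B|\widehat{\varphi}|$ almost everywhere. Modulating $\varphi$, we get $|F|\leq B$ almost everywhere. Thus $Fe^{-\omega_{M}(\lambda\cdot)}\in L^{2}$.

Now let $p=p_{j}$ and $t=m_{p+1}/(2\sqrt{d}\lambda)$. On the cube $[t,2t]^{d}$ we have $F\geq(t/j)^{p}/M_{p}$ and $e^{\omega_{M}(\lambda\xi)}\leq e^{\omega_{M}(m_{p+1})}=m_{p+1}^{p}/M_{p}$. Hence
\[ \|Fe^{-\omega_{M}(\lambda\cdot)}\|_{L^{2}}^{2}\geq t^{d}(2\sqrt{d}\lambda j)^{-2p}. \]
The right-hand side tends to infinity with $j$, a contradiction.
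\end{proof}

\section{Fundamental solutions in Beurling algebras}\label{sec:fundamental}

In this section $M$ satisfies $(M.2)'$. We fix a non-decreasing function $v:[0,\infty)\to[1,\infty)$ of $[A]$-growth with $v(s+t)\leq v(s)v(t)$. Let $L^{1}_{v}$ be the convolution algebra with norm $\int_{\R^{d}}|u(x)|v(|x|)dx$. Our aim is the following result.

\begin{proposition}\label{p:fundamental}
Let $(a_{\alpha})\in\Lambda_{[M]}$. There are an entire function $P(z)=\sum_{k}c_{k}z^{2k}$, with $c_{0}=1$, $c_{k}\geq0$ and $[M]$-growth on $[0,\infty)$, and a function $u\in C^{\infty}(\R^{d})$ with all $u^{(\alpha)}\in L^{1}_{v}$, such that
\[ \widehat{u}(\xi)=\frac{1}{P(|\xi|)}\qquad\text{and}\qquad\sum_{\alpha}a_{\alpha}\|u^{(\alpha)}\|_{L^{1}_{v}}<\infty . \]
\end{proposition}

We use the non-decreasing subadditive function $W(t)=\sqrt{t}+\log v(t)$ and the constants
\[ w=W(1)\geq1,\qquad\varepsilon=1/400,\qquad K=12e^{4w}/\varepsilon . \]

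\subsection{A consequence of non-triviality}

The first lemma is an uncertainty principle of a classical kind, cf.\ \cite{H}, and \cite{DV} for exponential weights. Its proof follows Beurling's method of approximation by functions of exponential type, see \cite[Chapter VII]{Koo}.

\begin{lemma}\label{l:uncertainty}
For every $N\in\mathfrak{N}_{[M]}$,
\[ \Gamma(p):=\int_{1}^{\infty}\frac{\min(W(t),p)}{t^{2}}\,dt=o(n_{p}),\qquad p\to\infty . \]
\end{lemma}

\begin{proof}
Restricting a suitable element of $\GS$ to a coordinate axis, we obtain $\phi\in C^{\infty}(\R)$ with $\phi(0)=1$ and $|\phi^{(p)}(t)|\leq Ch^{p}M_{p}e^{-\omega_{A}(qt)}$ for all (some) $h,q$. We may take $q$ such that $v(t)\leq Ce^{\omega_{A}(qt)}$. Constants below do not depend on $p$.

Let $R=e^{2}hm_{p}$. For $|\tau|\geq R$ we have $|\widehat{\phi}(\tau)|\leq Ch^{p}M_{p}R^{-p}\leq Ce^{-2p}$. Since $|\widehat{\phi}|^{1/2}$ is integrable, the entire function
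\[ \phi_{p}(z)=\frac{1}{2\pi}\int_{-R}^{R}\widehat{\phi}(\tau)e^{iz\tau}d\tau \]
differs from $\phi$ by at most $Ce^{-p}$ on $\R$. Thus $|\phi_{p}(t)|\leq Ce^{-\min(\omega_{A}(qt),p)}$ on $\R$, and $|\phi_{p}(0)|\geq1/2$ for large $p$.

Put $I=\int_{1}^{\infty}\min(\omega_{A}(qt),p)t^{-2}dt$. The functions $e^{\pm iRz}\phi_{p}(z)$ are bounded in the half-planes $\pm\operatorname{Im}z\geq0$. For $|z|=1$ and $t\geq1$ we have $|t-z|\leq2t$, so the Poisson inequality gives
\[ \log|\phi_{p}(z)|\leq C+|\operatorname{Im}z|\Big(R-\frac{I}{4\pi}\Big),\qquad|z|=1 . \]
The mean of the left-hand side over the circle is at least $\log|\phi_{p}(0)|\geq-\log2$. Hence $I\leq4\pi R+C$, and so $\Gamma(p)\leq4\pi e^{2}hm_{p}+C$. This shows that $\Gamma(p)=o(m_{p})$ in the Beurling case and $\Gamma(p)=O(m_{p})$ in the Roumieu case. Either way the claim follows.
\end{proof}

From $W$ we now extract the radii of the discs on which $P$ will have no zeros.

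\begin{lemma}\label{l:radii}
There are numbers $0<\rho_{p}\leq K$, $p\geq1$, with the following properties.
\begin{itemize}
\item[$(i)$] $\rho_{p}$ is non-increasing and $p\rho_{p}$ is non-decreasing.
\item[$(ii)$] For each large $t$ there is an integer $k\geq1$ with $W(t)\leq2wk$ and $Kk\leq t\rho_{k}$.
\item[$(iii)$] $\sigma_{p}:=\sum_{i=1}^{p}\rho_{i}/i=o(n_{p})$ for every $N\in\mathfrak{N}_{[M]}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\geq0$ let $b_{j}=\sup\{t:W(t)\leq2^{j}w\}$. Then $1\leq b_{j}<\infty$, and $b_{j+1}\geq2b_{j}$ by subadditivity. So $\gamma_{j}=2^{j}/b_{j}$ is non-increasing and at most $1$. Put
\[ \rho_{p}=K\sup_{j\geq0}\gamma_{j}\min(1,2^{j}/p). \]
Property $(i)$ is clear. If $b_{j}\leq t<b_{j+1}$, then $(ii)$ holds with $k=2^{j}$.

In the supremum defining $\rho_{i}$ it suffices to consider $2^{j}<2i$. Since $\sum_{i>2^{j-1}}i^{-2}\leq2^{1-j}$, we get
\[ \sigma_{p}\leq K\sum_{i\leq p}\sum_{2^{j}<2i}\frac{2^{j}\gamma_{j}}{i^{2}}\leq2K\sum_{2^{j}<2p}\gamma_{j}=2K\int_{1}^{\infty}\Big(\sum_{2^{j}<2p,\ b_{j}<t}2^{j}\Big)\frac{dt}{t^{2}} . \]
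If $b_{j}<t$, then $2^{j}<W(t)$. The inner sum is therefore at most $2\min(W(t),2p)$. So $\sigma_{p}\leq8K\Gamma(p)$, and Lemma \ref{l:uncertainty} gives $(iii)$.
\end{proof}

\subsection{Construction of the symbol}

\begin{lemma}\label{l:product}
Let $N\in\mathfrak{N}_{[M]}$. There are an entire function $P(z)=\sum_{k}c_{k}z^{2k}$, with $c_{0}=1$ and $c_{k}\geq0$, and a constant $C$ with the following properties. For each $t\geq0$,
\begin{equation}\label{eq:upper}
P(t)\leq Ce^{\omega_{N}(e^{13}t)},
\end{equation}
and there is an integer $J=J(t)\geq1$ such that
\begin{equation}\label{eq:lower}
|P(z)|\geq\frac{e^{\omega_{N}(t/8)+J/4}}{C(1+t)}\qquad\text{for }z\in\C,\ |z-t|\leq\varepsilon\rho_{J} .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the factors.} By Lemma \ref{l:radii}$(iii)$ there is $p_{0}$ with $n_{p}\geq4\sigma_{p}$ for $p\geq p_{0}$. Replacing $n_{p}$ by $n_{p_{0}}$ for $p<p_{0}$ changes $\omega_{N}$ by a bounded amount. So we may assume that $n_{p}\geq4\sigma_{p}$ for all $p$; apart from this we only use that $n_{p}$ is non-decreasing and unbounded.

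For $i\geq1$ let $\tau_{i}$ be the integer power of $2$ in $[n_{2i},2n_{2i})$, and put $\Omega(t)=2\sum_{i}\log^{+}(t/\tau_{i})$. Comparing $n_{2i}$ with $n_{2i-1}$ and $n_{2i+1}$, we find
\begin{equation}\label{eq:Omega}
\omega_{N}(t/2)-\log^{+}\frac{t}{2n_{1}}\leq\Omega(t)\leq\omega_{N}(t).
\end{equation}

We split the positive integers into consecutive intervals $I_{1},I_{2},\dots$ as follows. Let $i$ be the first integer outside $I_{1}\cup\dots\cup I_{p-1}$, and set
\[ s_{p}=\tau_{i},\qquad R_{p}=s_{p}+4\sigma_{p}. \]
Let $I_{p}$ be the longest interval starting at $i$ on which $\tau$ is constant and for which
\begin{equation}\label{eq:kp}
k_{p}:=2|I_{p}|\leq R_{p}/\rho_{p}.
\end{equation}
It is non-empty because $R_{p}/\rho_{p}\geq4$. Since $i\geq p$, we have $s_{p}\geq n_{p}\geq4\sigma_{p}$. Thus
\[ s_{p}\leq R_{p}\leq2s_{p},\qquad R_{p}\uparrow\infty,\qquad\Omega(t)=\sum_{p}k_{p}\log^{+}(t/s_{p}). \]
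Call $p$ \emph{short} if $k_{p}<R_{p}/(2\rho_{p})$. In that case $k_{p}+2\leq R_{p}/\rho_{p}$, so the maximality of $I_{p}$ forces $s_{p+1}>s_{p}$. Hence the $s_{p}$ with $p$ short are distinct powers of $2$. Define
\[ P(z)=\prod_{p\geq1}(1+\pi_{p}(z)),\qquad\pi_{p}(z)=(z/R_{p})^{k_{p}} . \]

\emph{Step 2: the tail.} Fix $t\geq0$. Let $J$ be the least index with $R_{J}>t$, and put $T=t+\rho_{J}$. We claim that
\begin{equation}\label{eq:tail}
\sup_{p\geq J}\pi_{p}(T)\leq e^{2},\qquad\sum_{p\geq J}\pi_{p}(T)\leq24J .
\end{equation}
If $J\leq p\leq2J$, then $\rho_{p}\geq\rho_{J}/2$ by Lemma \ref{l:radii}$(i)$. So \eqref{eq:kp} gives
\[ \pi_{p}(T)\leq(1+\rho_{J}/R_{p})^{k_{p}}\leq e^{\rho_{J}/\rho_{p}}\leq e^{2}. \]
Moreover $R_{2J}-R_{J}\geq4\sum_{J<i\leq2J}\rho_{i}/i\geq\rho_{J}$, so that $T\leq R_{2J}$. For $p>2J$ it follows that $\pi_{p}(T)\leq1$ and
\[ R_{p}-T\geq4\sum_{2J<i\leq p}\frac{\rho_{i}}{i}\geq4\rho_{p}\log\frac{p+1}{2J+1} . \]
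If such a $p$ is not short, then
\[ \pi_{p}(T)\leq\exp\Big(-k_{p}\frac{R_{p}-T}{R_{p}}\Big)\leq\Big(\frac{2J+1}{p+1}\Big)^{2}, \]
and these terms add up to at most $2J+1$. If it is short, then $\pi_{p}(T)\leq(T/s_{p})^{2}$ and $T/s_{p}\leq2$. As these $s_{p}$ are distinct powers of $2$, the short terms add up to at most $16/3$. The total is at most $e^{2}(J+1)+2J+1+16/3\leq24J$, which proves \eqref{eq:tail}.

Since $t$ is arbitrary, the product converges locally uniformly on $\C$. It is even and has non-negative Taylor coefficients.

\emph{Step 3: the upper bound.} For $p<J$ we have $1+\pi_{p}(t)\leq2(t/s_{p})^{k_{p}}$ and $24+\log2\leq13k_{p}$. By \eqref{eq:tail},
\[ \log P(t)\leq\sum_{p<J}\Big(\log2+k_{p}\log\frac{t}{s_{p}}\Big)+24J\leq24+\Omega(e^{13}t). \]
With \eqref{eq:Omega}, this is \eqref{eq:upper}.

\emph{Step 4: the lower bound.} Let $|z-t|\leq\varepsilon\rho_{J}$. If $p<J$, then $R_{p}\leq t$ and $\rho_{p}\geq\rho_{J}$, so $k_{p}|z-t|/t\leq\varepsilon$ by \eqref{eq:kp}. Hence $|(z/t)^{k_{p}}-1|\leq e^{\varepsilon}-1\leq1/2$. Using $\pi_{p}(t)\geq1$, $k_{p}\geq2$ and $R_{p}\leq2s_{p}$, we obtain
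\[ |1+\pi_{p}(z)|\geq1+\frac{\pi_{p}(t)}{2}\geq\frac{3}{2}\max\Big(1,\Big(\frac{t}{4s_{p}}\Big)^{k_{p}}\Big). \]
If $p\geq J$, the binomial theorem and the convexity of $\pi_{p}$ on $[0,\infty)$ give
\[ |\pi_{p}(z)-\pi_{p}(t)|\leq\pi_{p}(t+\varepsilon\rho_{J})-\pi_{p}(t)\leq\varepsilon\pi_{p}(T)\leq1/2 . \]
Since $\pi_{p}(t)\geq0$, it follows that $|1+\pi_{p}(z)|\geq1-\varepsilon\pi_{p}(T)\geq e^{-2\varepsilon\pi_{p}(T)}$. The indices $p\geq J$ do not contribute to $\Omega(t/4)$, as $t<2s_{p}$ for them. By \eqref{eq:tail} we conclude that
\[ \log|P(z)|\geq\Omega(t/4)+(J-1)\log\tfrac{3}{2}-48\varepsilon J\geq\Omega(t/4)+J/4-1 . \]
With \eqref{eq:Omega}, this is \eqref{eq:lower}.
\end{proof}

The discs in \eqref{eq:lower} may shrink as $t$ grows. The factor $e^{J/4}$ compensates for this in the Cauchy estimates.

\begin{proof}[Proof of Proposition \ref{p:fundamental}]
By Lemma \ref{l:growth} and $(M.2)'$, there is $N\in\mathfrak{N}_{[M]}$ with
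\begin{equation}\label{eq:choiceN}
(1+t)^{d+2}\sum_{\alpha}a_{\alpha}(t+K)^{|\alpha|}\leq Ce^{\omega_{N}(t/8)},\qquad t\geq0 .
\end{equation}
Take $P$ from Lemma \ref{l:product}. It has $[M]$-growth by \eqref{eq:upper}. Put $Q(\zeta)=\sum_{k}c_{k}(\zeta\cdot\zeta)^{k}$ for $\zeta\in\C^{d}$, and $F_{\alpha}(\zeta)=(i\zeta)^{\alpha}/Q(\zeta)$.

Let $\xi\in\R^{d}$ and $t=|\xi|$. Let $y\in\R^{d}$ be a unit vector, $\lambda\in\C$ and $\zeta=\xi+\lambda y$. Choose $z$ with $z^{2}=\zeta\cdot\zeta$ and $\operatorname{Re}z\geq0$. Then $Q(\zeta)=P(z)$ and
\[ |z-t|\max(t,|z-t|)\leq|z^{2}-t^{2}|\leq|\lambda|(2t+|\lambda|). \]
Distinguishing the cases $|\lambda|\leq t$ and $|\lambda|>t$, we see that $|z-t|\leq3|\lambda|$. So for $|\lambda|\leq\varepsilon\rho_{J}/3$, where $J=J(t)$, the bound \eqref{eq:lower} gives
\[ |F_{\alpha}(\xi+\lambda y)|\leq e^{-J/4}B_{\alpha}(\xi),\qquad B_{\alpha}(\xi):=C(1+|\xi|)(|\xi|+K)^{|\alpha|}e^{-\omega_{N}(\xi/8)} . \]
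For $k\geq1$ we have $\rho_{J}\geq\rho_{k}\min(1,k/J)$ and $\max(1,J/k)e^{-J/(4k)}\leq4$. Cauchy's inequality in $\lambda$ therefore yields
\[ |(y\cdot\nabla)^{k}F_{\alpha}(\xi)|\leq k!\Big(\frac{3}{\varepsilon\rho_{J}}\Big)^{k}e^{-J/4}B_{\alpha}(\xi)\leq\Big(\frac{12k}{\varepsilon\rho_{k}}\Big)^{k}B_{\alpha}(\xi). \]

Each $B_{\alpha}$ decreases faster than any power. Hence the inverse Fourier transform $u$ of $F_{0}$ is smooth, and $|u^{(\alpha)}|\leq\|B_{\alpha}\|_{L^{1}}$. For large $|x|$, take $k$ from Lemma \ref{l:radii}$(ii)$ applied to $|x|$, and integrate by parts $k$ times in the direction $y=x/|x|$. We get
\[ |u^{(\alpha)}(x)|\leq\Big(\frac{12k}{\varepsilon\rho_{k}|x|}\Big)^{k}\|B_{\alpha}\|_{L^{1}}\leq e^{-4wk}\|B_{\alpha}\|_{L^{1}}\leq e^{-2W(|x|)}\|B_{\alpha}\|_{L^{1}} . \]
Consequently $\|u^{(\alpha)}\|_{L^{1}_{v}}\leq C\|B_{\alpha}\|_{L^{1}}$ with $C$ independent of $\alpha$. Finally, \eqref{eq:choiceN} shows that $\sum_{\alpha}a_{\alpha}B_{\alpha}(\xi)\leq C(1+|\xi|)^{-d-1}$, which is integrable.
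\end{proof}

\section{Convolutors of translation-invariant Banach spaces}\label{sec:TIB}

From now on both $M$ and $A$ satisfy $(M.2)'$. By \eqref{eq:transmod} and the mean value theorem, $x\mapsto T_{x}\chi$ is continuous for all (some) of the norms $\|\cdot\|_{\ell,q}$ when $\chi\in\GS$. For $\varphi\in\GS$, the integral $\chi*\varphi=\int\varphi(x)T_{x}\chi\,dx$ converges absolutely for all (some) of these norms. Hence, cf.\ \cite[Section 4]{N},
\begin{equation}\label{eq:integral}
\ev{f*\varphi}{\chi}=\int\varphi(x)\ev{T_{x}f}{\chi}\,dx=\int\chi(x)\ev{f}{T_{x}\check{\varphi}}\,dx,\qquad f\in\GS' .
\end{equation}
If $v$ is as in Section \ref{sec:fundamental}, then $v(|x|)e^{-\omega_{A}(qx)}$ is integrable for some (every) $q$. For these $q$ and all $\ell$,
\begin{equation}\label{eq:L1}
\|\varphi^{(\alpha)}\|_{L^{1}_{v}}\leq C_{q}\ell^{|\alpha|}M_{\alpha}\|\varphi\|_{\ell,q}.
\end{equation}
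So for $(a_{\alpha})\in\Lambda_{[M]}$ the expression $\sum_{\alpha}2^{|\alpha|}a_{\alpha}\|\varphi^{(\alpha)}\|_{L^{1}_{v}}$ is a continuous seminorm on $\GS$. In particular, $\sum_{\alpha}a_{\alpha}\|\varphi^{(\alpha)}\|_{L^{1}_{v}}$ converges uniformly on bounded subsets of $\GS$.

\subsection{The second structural theorem}

\begin{proof}[Proof of Theorem \ref{t:second}]
We may assume $E\neq\{0\}$. The function $v(t)=\sup_{|x|\leq t}\|T_{x}\|_{L(E)}$ meets the requirements of Section \ref{sec:fundamental}. The Bochner integral $g*u=\int u(x)T_{x}g\,dx$ makes $E_{c}$ a Banach module over $L^{1}_{v}$, with
\begin{equation}\label{eq:module}
\|g*u\|_{E}\leq\|g\|_{E}\|u\|_{L^{1}_{v}} .
\end{equation}
By \eqref{eq:integral}, this agrees with the previous convolution when $u\in\GS$.

Suppose that \eqref{eq:series} holds with $f_{\alpha}\in E_{c}$. Then
\begin{equation}\label{eq:regularized}
f*\varphi=\sum_{\alpha}f_{\alpha}*\varphi^{(\alpha)},\qquad\varphi\in\GS,
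\end{equation}
in $\GS'$. The series converges absolutely in $E$ by \eqref{eq:L1} and \eqref{eq:module}, so $f\in\OC(\GS,E)$.

Conversely, let $f\in\OC(\GS,E)$. Since $T_{x}(f*\varphi)=f*T_{x}\varphi$, every $f*\varphi$ lies in $E_{c}$. Hence so do the $f_{\alpha}$ from \eqref{eq:falpha}, which satisfy \eqref{eq:series}.

Apply Proposition \ref{p:fundamental} to $a_{\alpha}=\|f_{\alpha}\|_{E}$. The coefficients $c_{k}$ obey the bound in \eqref{eq:single} by Lemma \ref{l:growth}$(i)$. By \eqref{eq:module}, the series
\[ g=\sum_{\alpha}f_{\alpha}*u^{(\alpha)} \]
converges absolutely in $E_{c}$. The operator $\Delta^{k}$ is a sum of $d^{k}$ derivatives of order $2k$. So $\widetilde{\varphi}=\sum_{k}c_{k}(-\Delta)^{k}\varphi$ converges in $L^{1}_{v}$, uniformly for $\varphi$ in bounded subsets of $\GS$. Its Fourier transform is $P(|\xi|)\widehat{\varphi}(\xi)$, whence $u^{(\alpha)}*\widetilde{\varphi}=\varphi^{(\alpha)}$. Using the module structure and \eqref{eq:regularized}, we obtain
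\[ \sum_{k}c_{k}((-\Delta)^{k}g)*\varphi=g*\widetilde{\varphi}=\sum_{\alpha}f_{\alpha}*(u^{(\alpha)}*\widetilde{\varphi})=f*\varphi . \]
The first series converges in $E$, uniformly on bounded subsets of $\GS$. This proves \eqref{eq:single}.

If $E$ is a TMIB, then $E_{c}=E$, because $\GS\subseteq E_{c}$ is dense in $E$. If $E$ is the dual of a TMIB, then \eqref{eq:module} holds for all $g\in E$ and $u\in\GS$ by transposition. This is all that was needed to deduce $f\in\OC(\GS,E)$ from \eqref{eq:series}.
\end{proof}

\begin{remark}\label{r:convergence}
If the series \eqref{eq:single} converges in $\GS'$, its sum has the same regularizations as $f$, and so equals $f$ by \eqref{eq:inversion}. It does converge in $\GS'$ in each of the following cases.
\begin{itemize}
\item[$(i)$] $g$ is a function with $|g(x)|\leq Cv(|x|)$. This follows from \eqref{eq:L1}.
\item[$(ii)$] $M$ satisfies $(M.2)$. Then $\|\varphi^{(\alpha)}\|_{H\ell,q}\leq C_{0}(H\ell)^{|\alpha|}M_{\alpha}\|\varphi\|_{\ell,q}$.
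\item[$(iii)$] The hypotheses of \cite[Theorem 1.1]{N} hold. Then the inclusion $\OC(\GS,E)\to\GS'$ is continuous, since by \cite[Propositions 4.5 and 6.2]{N} it factors continuously through the short-time Fourier transform and its adjoint.
\end{itemize}
Without $(M.2)$, ultradifferential operators need not act on $\GS'$. We do not know whether convergence of \eqref{eq:single} in $\GS'$ can be arranged in every case covered by Theorem \ref{t:second}. The series \eqref{eq:series} in that theorem always converges in both topologies.
\end{remark}

For regular sequences $A$, such as $A_{p}=p!^{s}$ with $s\geq1$, we get convergence in $\GS'$ and need no invariance of $E$.

\begin{corollary}\label{c:all}
Suppose that $M$ and $A$ satisfy $(M.2)'$ and that $(A_{p}/p!)$ is log-convex. Let $E$ be any Banach space continuously included in $\GS'$. Then every $f\in\OC(\GS,E)$ has the form \eqref{eq:single} with $g\in E$, and the series converges both in $\OC(\GS,E)$ and in $\GS'$.
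\end{corollary}

\begin{proof}
Consider the continuous seminorm $\pp(\varphi)=\|f*\varphi\|_{E}+|\ev{f}{\check{\varphi}}|$. By \eqref{eq:transmod}, the function
\[ t\mapsto\sup\{\pp(T_{x}\varphi):|x|\leq t,\ \varphi\in\GS,\ \|\varphi\|_{\ell,q}\leq1\} \]
has $[A]$-growth for some (all) $\ell,q$. Apply Lemma \ref{l:growth}$(ii)$, for the sequence $A$, to one such function (to those with $\ell=1/q=1,2,\dots$). This gives $B\in\mathfrak{N}_{[A]}$ such that $\pp(T_{x}\varphi)\leq C_{\varphi}e^{\omega_{B}(x)}$ for every $\varphi\in\GS$.

The sequence $(B_{p}/p!)$ is log-convex, so $B_{p+p'}\geq\binom{p+p'}{p}B_{p}B_{p'}$. Hence $v(t)=\sum_{p}t^{p}/B_{p}$ is submultiplicative. It has $[A]$-growth, as $e^{\omega_{B}(t)}\leq v(t)\leq2e^{\omega_{B}(2t)}$. Let $F$ be the space of continuous functions $g$ all of whose translates lie in $E$ and for which
\[ \|g\|_{F}=\sup_{x\in\R^{d}}\frac{\max(\|T_{x}g\|_{E},|g(x)|)}{v(|x|)}<\infty . \]
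This is a Banach space continuously included in $E$, and $\|T_{x}\|_{L(F)}\leq v(|x|)$. By \eqref{eq:integral}, $f*\varphi$ is the continuous function $x\mapsto\ev{f}{T_{x}\check{\varphi}}$, which is bounded by $\pp(T_{-x}\varphi)$. So $f\in\OC(\GS,F)$. Apply Theorem \ref{t:second} to $F$, and then Remark \ref{r:convergence}$(i)$ with the present $v$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $M_{p}=A_{p}=e^{p^{2}}$. These sequences satisfy $(M.2)'$, and $\omega_{M}(t)=\frac{1}{4}(\log t)^{2}+O(1)$ for $t\geq1$. The weight $\eta(\xi)=\exp(\log^{3/2}(e+|\xi|))$ is submultiplicative, and $E=\{g\in L^{2}:\eta\widehat{g}\in L^{2}\}$ is a TMIB. Here $\log\nu_{E}(\xi)\sim\log^{3/2}|\xi|$, whereas $\omega_{M}(q_{1}t)-\omega_{M}(q_{0}t)=O(\log t)$. So \eqref{eq:modulation} fails in both cases, while Theorems \ref{t:first} and \ref{t:second} apply.

The two theorems also cover the Roumieu spaces with $M_{p}=p!^{s}$ and $A_{p}=p!^{1-s}$, $0<s<1$. These are excluded in \cite{N}, because their Beurling counterparts are trivial.
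\end{example}

\begin{example}\label{ex:fail}
Corollary \ref{c:all} fails for $M_{p}=p!^{2}$ and $A_{p}=p!^{s}$ with $0<s<1$. Take $1<a<1/s$ and let $E$ be the space of functions with $\int|g(x)|e^{|x|^{a}}dx<\infty$. Then $\GS\subseteq E$, so $\delta\in\OC(\GS,E)$.

Suppose that $\delta=\sum_{\alpha}c_{\alpha}g^{(\alpha)}$, in $\GS'$ or in $\OC(\GS,E)$, with $g\in E$ and $(|c_{\alpha}|)\in\Lambda_{[M]}$. Convolving with test functions and taking Fourier transforms, we find $Q\widehat{g}=1$ on $\R^{d}$. Here $Q(\zeta)=\sum_{\alpha}c_{\alpha}(i\zeta)^{\alpha}$ is entire of order at most $1/2$. Since $\widehat{g}$ is entire too, $Q$ has no zeros in $\C^{d}$, so it is constant by Hadamard's theorem. This contradicts the Riemann--Lebesgue lemma. Thus translation invariance, which plays no role in Theorem \ref{t:first}, cannot be dropped from the one-term representation in Theorem \ref{t:second}.
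\end{example}

\begin{thebibliography}{99}

\bibitem{DNV} A.~Debrouwere, L.~Neyt, J.~Vindas, \emph{On the space of ultradistributions vanishing at infinity}, Banach J. Math. Anal. \textbf{14} (2020), 915--934.

\bibitem{DePV} A.~Debrouwere, B.~Prangoski, J.~Vindas, \emph{Factorization in Denjoy-Carleman classes associated to representations of $(\R^{d},+)$}, J. Funct. Anal. \textbf{280} (2021), 108831.

\bibitem{DVV} A.~Debrouwere, H.~Vernaeve, J.~Vindas, \emph{Optimal embeddings of ultradistributions into differential algebras}, Monatsh. Math. \textbf{186} (2018), 407--438.

\bibitem{DV} A.~Debrouwere, J.~Vindas, \emph{On the non-triviality of certain spaces of analytic functions. Hyperfunctions and ultrahyperfunctions of fast growth}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM \textbf{112} (2018), 473--508.

\bibitem{DPPV16} P.~Dimovski, S.~Pilipovi\'c, B.~Prangoski, J.~Vindas, \emph{Convolution of ultradistributions and ultradistribution spaces associated to translation-invariant Banach spaces}, Kyoto J. Math. \textbf{56} (2016), 401--440.

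\bibitem{DPPV19} P.~Dimovski, S.~Pilipovi\'c, B.~Prangoski, J.~Vindas, \emph{Translation-modulation invariant Banach spaces of ultradistributions}, J. Fourier Anal. Appl. \textbf{25} (2019), 819--841.

\bibitem{DiPV} P.~Dimovski, B.~Prangoski, J.~Vindas, \emph{On a class of translation-invariant spaces of quasianalytic ultradistributions}, arXiv:1502.06264.

\bibitem{H} I.~I.~Hirschman, \emph{On the behaviour of Fourier transforms at infinity and on quasi-analytic classes of functions}, Amer. J. Math. \textbf{72} (1950), 200--213.

\bibitem{K1} H.~Komatsu, \emph{Ultradistributions I. Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 25--105.

\bibitem{K3} H.~Komatsu, \emph{Ultradistributions III. Vector valued ultradistributions and the theory of kernels}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 653--717.

\bibitem{Koo} P.~Koosis, \emph{The logarithmic integral I}, Cambridge University Press, Cambridge, 1988.

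\bibitem{N} L.~Neyt, \emph{Convolutors of translation-modulation invariant Banach spaces of ultradistributions}, arXiv:2106.01244.

\bibitem{PPV} S.~Pilipovi\'c, B.~Prangoski, J.~Vindas, \emph{On quasianalytic classes of Gelfand-Shilov type. Parametrix and convolution}, J. Math. Pures Appl. \textbf{116} (2018), 174--210.

\bibitem{S} L.~Schwartz, \emph{Th\'eorie des distributions}, Hermann, Paris, 1966.

\end{thebibliography}

\end{document}
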